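# A one-test-function proof of Sinaei's Liouville theorem on Riemannian polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every weakly subharmonic function $f$ on an admissible Riemannian polyhedron satisfies
$$\int_{\{|f|<\rho\}}|\nabla f|^2\le 2\int|\nabla f|\,|\nabla\rho|$$
for all compactly supported Lipschitz functions $\rho\ge0$. The proof uses one test function, obtained by clipping $f$ between $-\rho$ and $\rho$. Sinaei's Liouville theorem for 2-parabolic pseudomanifolds follows by Cauchy–Schwarz. Her theorem for complete pseudomanifolds follows just as quickly, without its curvature, smoothness and finite-energy hypotheses. We also give direct proofs of her four theorems on harmonic maps.

## 1. Introduction

The main theorem of Sinaei's paper [S] is the following. Theorem numbers refer to the arXiv version.

> **[S, Theorem 1.5].** Let $X$ be a 2-parabolic pseudomanifold. Let $f\in W^{1,2}_{\rm loc}(X)$ be continuous and weakly subharmonic, with $\|\nabla f\|_1$ and $\|\nabla f\|_2$ finite. Then $f$ is constant.

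Its companion [S, Theorem 1.2] reaches the same conclusion when $X$ is instead a complete smooth $n$-pseudomanifold satisfying $\mathrm{CD}(0,n)$. They are contained in cases (a) and (b) of the following theorem.

**Theorem A.** *Let $X$ be an admissible Riemannian polyhedron and let $f\in W^{1,2}_{\rm loc}(X)$ be weakly subharmonic. Then $f$ is constant almost everywhere in each of these cases:*

- *(a) $X$ is 2-parabolic and $|\nabla f|\in L^2$;*
- *(b) $X$ is complete and $|\nabla f|\in L^1$;*
- *(c) $X$ is 2-parabolic and $f$ is bounded above.*

### Previous proofs

The proof of Theorem 1.5 in [S] first represents $\Delta f$ by a measure and shows that $f$ is harmonic. Following Holopainen [H], it then solves Dirichlet problems on an exhaustion by regular domains. It concludes with the comparison principle, Hölder estimates, a compactness argument and a second Liouville theorem.

The proof of Theorem 1.2 in [S] follows Yau [Y]. It uses Greene–Wu smoothing, Cheeger's Stokes formula, removable singularities, Lipschitz regularity under a curvature bound, Bochner's formula and volume comparison.

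On smooth manifolds, (c) is classical and (a) is known; see Pigola–Rigoli–Setti [PRS]. The shortest proofs of (a) that I know of are these two.

- Holopainen–Pigola–Veronelli [HPV] apply the Kelvin–Nevanlinna–Royden criterion, a global divergence theorem, to a field $h(f)\nabla f$ with $h$ bounded and nondecreasing. Valtorta–Veronelli [VV] extend this method.
- Hua–Liu–Xia [HLX, Proposition 5.1] work on weighted manifolds. They first use the subharmonicity of $\max(f,0)$, and then estimate an auxiliary nonnegative subharmonic function.

On a smooth manifold, the first method also gives (b) if Gaffney's divergence theorem is used instead.

### What is new

The contribution is the proof. The clipping inequality in the abstract bounds the energy of $f$ itself, with no weight, straight from the definition of subharmonicity. It replaces all the machinery of [S] listed above. Compared with the smooth proofs, which are already short, it removes the auxiliary function or vector field, its differential inequality, and the global divergence theorem. The only calculus needed is the formula for the gradient of a positive part.

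Truncated test functions go back to De Giorgi and Stampacchia, and clipping between $\pm\rho$ is a familiar approximation device in Dirichlet spaces. I have not found the present use of it in the literature.

Sections 2 and 3 contain the entire proof of Theorem A. Sections 4 and 5 treat the theorems on maps. No result proved in [S] is used.

## 2. Definitions

We use the setting of [EF, Chapters 4–5] and [S]. An *admissible Riemannian polyhedron* $X$ is a connected, locally finite polyhedron that is a union of $n$-simplices and is locally $(n-1)$-chainable. Each $n$-simplex carries a measurable Riemannian metric comparable to a Euclidean one. Pseudomanifolds are admissible by definition.

Integrals are taken with respect to the volume measure $\mu$. The intrinsic distance $d$ satisfies $|\nabla d(o,\cdot)|\le1$ a.e. If $X$ is complete, its closed balls are compact, by the Hopf–Rinow theorem.

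Functions in $W^{1,2}_{\rm loc}(X)$ are locally $W^{1,2}$-limits of Lipschitz functions. The space $W^{1,2}_0(X)$ is the closure of $\mathrm{Lip}_c(X)$, the compactly supported Lipschitz functions. A function $f\in W^{1,2}_{\rm loc}(X)$ is *weakly subharmonic* if
$$\int\langle\nabla f,\nabla\varphi\rangle\le0\qquad\text{for all }0\le\varphi\in \mathrm{Lip}_c(X).\tag{1}$$
The space $X$ is *2-parabolic* if, for every compact $K\subset X$,
$$\operatorname{cap}(K):=\inf\bigl\{\|\nabla\rho\|_2^2:\ \rho\in W^{1,2}_0(X),\ \rho\ge1\text{ on }K\bigr\}=0 .$$

We use two elementary facts about Sobolev functions.

**Positive parts.** We have $\nabla h^+=1_{\{h>0\}}\nabla h$, and $\nabla h=0$ a.e. on $\{h=0\}$. This is [GT, Lemmas 7.6–7.7], applied on each simplex. By dominated convergence, $h\mapsto h^+$ is continuous in $W^{1,2}$. Hence so are $\max$ and $\min$.

**Zero gradient.** If $\nabla f=0$ a.e., then $f$ is constant a.e. Indeed, $f$ is constant on each $n$-simplex. Its traces on a common $(n-1)$-face agree, since this holds for Lipschitz functions and passes to $W^{1,2}$-limits. By chainability, all the constants are equal.

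## 3. Proof of the main theorem

**Lemma 1 (clipping inequality).** *If $f$ is weakly subharmonic and $0\le\rho\in\mathrm{Lip}_c(X)$, then*
$$\int_{\{|f|<\rho\}}|\nabla f|^2\le 2\int|\nabla f|\,|\nabla\rho| .\tag{2}$$

*Proof.* Put
$$\varphi=\bigl(\min(f,\rho)+\rho\bigr)^+,\qquad\text{so that}\qquad
\nabla\varphi=\begin{cases}0&\text{a.e. on }\{f\le-\rho\},\\ \nabla f+\nabla\rho&\text{a.e. on }\{|f|<\rho\},\\ 2\nabla\rho&\text{a.e. on }\{f\ge\rho\}.\end{cases}$$
Replacing $f$ by Lipschitz approximations near $\operatorname{supp}\rho$ exhibits $\varphi$ as a $W^{1,2}$-limit of Lipschitz functions lying between $0$ and $2\rho$. So (1) holds for $\varphi$, and
$$0\ge\int\langle\nabla f,\nabla\varphi\rangle\ge\int_{\{|f|<\rho\}}|\nabla f|^2-2\int|\nabla f|\,|\nabla\rho| .\qquad\square$$

*Proof of Theorem A.* It suffices to show that $\nabla f=0$ a.e.

**(a)** Fix a compact set $K$ and $m>0$. Let $\rho$ be a competitor for $\operatorname{cap}(K)$, and choose $\rho_j\in\mathrm{Lip}_c(X)$ converging to $\rho$ in $W^{1,2}$ and a.e. Apply (2) to $m|\rho_j|$. Fatou's lemma and Cauchy–Schwarz give
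$$\int_{K\cap\{|f|<m\}}|\nabla f|^2\le 2m\,\|\nabla f\|_2\,\|\nabla\rho\|_2 .$$
The infimum of the right side over $\rho$ is zero. Since $K$ and $m$ are arbitrary, $\nabla f=0$ a.e.

**(b)** Apply (2) to $\rho=\varepsilon\,(R-d(o,\cdot))^+$ and let $R\to\infty$. Monotone convergence gives
$$\int_X|\nabla f|^2\le2\varepsilon\,\|\nabla f\|_1 .$$
Now let $\varepsilon\to0$.

**(c)** Subtract a constant so that $f<0$. The set $\{f\ge\rho\}$ in the proof of Lemma 1 is then empty. With $D=\{|f|<\rho\}$, that proof gives $\int_D|\nabla f|^2\le\int_D|\nabla f||\nabla\rho|$. Since $D$ is relatively compact, these integrals are finite, and Cauchy–Schwarz yields $\int_D|\nabla f|^2\le\|\nabla\rho\|_2^2$. Conclude as in (a). $\square$

This proves Theorems 1.5 and 1.2 of [S].

## 4. Harmonic maps into CAT(0) spaces

In this section the metric of $X$ is simplexwise smooth. The target $Y$ is a complete, simply connected geodesic space of nonpositive curvature, that is, a complete CAT(0) space [BH, II.4.1].

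We recall the Korevaar–Schoen energy [KS], as constructed on polyhedra in [EF, Chapter 9]. For a continuous map $u:X\to Y$ and an open set $U$, put
$$e_\varepsilon(u)(x)=\int_{B(x,\varepsilon)}\frac{d_Y(u(x),u(y))^2}{\varepsilon^{n+2}}\,d\mu(y),\qquad
E(u|_U)=\sup_{\zeta\in C_c(U,[0,1])}\limsup_{\varepsilon\to0}\int\zeta\, e_\varepsilon(u).$$
The class $W^{1,2}_{\rm loc}(X,Y)$ consists of the maps of locally finite energy. We use two basic properties of this construction.

- For such maps, $e_\varepsilon(u)\,d\mu$ converges weakly to $e(u)\,d\mu$, where $e(u)\in L^1_{\rm loc}$. Thus $E(u|_U)=\int_Ue(u)$.
- A real function $v$ has locally finite energy exactly when $v\in W^{1,2}_{\rm loc}(X)$. In that case $e(v)=c_n|\nabla v|^2$, with a dimensional constant $c_n>0$.

A continuous map $u\in W^{1,2}_{\rm loc}(X,Y)$ is *harmonic* if $X$ is covered by relatively compact domains $U$, each with an open set $V\supset u(U)$, such that $E(u|_U)\le E(\tilde u|_U)$ for every continuous $\tilde u\in W^{1,2}_{\rm loc}(X,Y)$ that equals $u$ off $U$ and maps $U$ into $V$.

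**Theorem B.** *A harmonic map $u:X\to Y$ is constant in each of these cases:*

- *(a) $X$ is 2-parabolic and $\int e(u)<\infty$;*
- *(b) $X$ is complete and $\int\sqrt{e(u)}<\infty$;*
- *(c) $X$ is 2-parabolic and $u$ has bounded image.*

These cases contain Theorems 1.6, 1.4 and 1.7 of [S], respectively. In Theorem 1.7 the target must be understood to be simply connected, as it is in the lemma from which [S] deduces it. Otherwise the identity map of a flat torus is a counterexample.

The next lemma is known [EF, Lemma 10.2]. We include a proof, using the standard variation that moves $u$ towards a point; compare [FZ, Section 2].

**Lemma 2.** *If $u$ is harmonic and $q\in Y$, then $v=d_Y(q,u)$ belongs to $W^{1,2}_{\rm loc}(X)$, satisfies $c_n|\nabla v|^2\le e(u)$, and is weakly subharmonic.*

*Proof.* The triangle inequality gives $e_\varepsilon(v)\le e_\varepsilon(u)$. This proves the first two claims.

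By a Lipschitz partition of unity, it suffices to verify (1) for $0\le\varphi\in\mathrm{Lip}_c(U)$, with $U$ and $V$ as above. For $t>0$ put $w=(v-t\varphi)^+$, so that $0\le w\le v$. Let $\tilde u(x)$ be the point of the segment $[q,u(x)]$ at distance $w(x)$ from $q$.

Let $\alpha$ be the angle at $q$ in the Euclidean comparison triangle of $q,u(x),u(y)$. Take $\alpha=0$ if $v(x)v(y)=0$. The CAT(0) inequality and the law of cosines give
$$\begin{aligned}
d_Y(\tilde u(x),\tilde u(y))^2-(w(x)-w(y))^2&\le2w(x)w(y)(1-\cos\alpha)\\
&\le2v(x)v(y)(1-\cos\alpha)\\
&=d_Y(u(x),u(y))^2-(v(x)-v(y))^2 .
\end{aligned}$$
Hence $\tilde u$ is continuous, has locally finite energy, and satisfies
$$e(\tilde u)-c_n|\nabla w|^2\le e(u)-c_n|\nabla v|^2 .$$

Also $d_Y(\tilde u,u)\le t\varphi$, and $u(\operatorname{supp}\varphi)$ is a compact subset of $V$. So $\tilde u$ is a competitor for small $t$. Minimality gives
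$$\int_U|\nabla v|^2\le\int_U|\nabla w|^2\le\int_U|\nabla v-t\nabla\varphi|^2 .$$
Expand, divide by $t$, and let $t\to0$. This gives $\int\langle\nabla v,\nabla\varphi\rangle\le0$. $\square$

*Proof of Theorem B.* Take $q=u(x_0)$. By Lemma 2 and the corresponding case of Theorem A, the continuous function $d_Y(q,u)$ is constant. It vanishes at $x_0$. $\square$

## 5. The Schoen–Yau theorem on pseudomanifolds

The remaining theorem on maps, [S, Theorem 1.3], extends a theorem of Schoen and Yau [SY]. It does need curvature, and we prove it separately.

Let $X$ be a smooth $n$-pseudomanifold, without boundary as in [S]. The complement $M$ of its $(n-2)$-skeleton is then a connected smooth Riemannian manifold. It is dense in $X$ and has full measure.

**Theorem C.** *Let $X$ be a complete noncompact smooth $n$-pseudomanifold satisfying $\mathrm{MCP}(0,n)$ or $\mathrm{CD}(0,n)$. Let $N$ be a Riemannian manifold of nonpositive sectional curvature. Every continuous harmonic map $u:X\to N$ with finite energy and locally bounded energy density is constant.*

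Noncompactness is omitted from the statement in [S], but its proof uses it. It is necessary, again because of the identity map of a flat torus.

We cite two classical local facts. First, continuous weakly harmonic maps between smooth manifolds are smooth [J], so $u$ is smooth on $M$. Second, where $\mathrm{Ric}\ge0$, the Bochner formula of Eells and Sampson [ES] gives
$$\tfrac12\Delta|du|^2\ge|\nabla du|^2 .\tag{3}$$

We integrate (3) directly against a logarithmic cutoff, as in the usual vanishing argument for $L^2$ harmonic forms. This avoids the regularization $\sqrt{e(u)+\varepsilon}$, the theory of polar sets and the removable singularity theorem used in [S].

*Proof.* **Step 1: $\mathrm{Ric}\ge0$ on $M$, and $\mu(X)=\infty$.** These are standard consequences of the curvature hypothesis, and we derive them from the definitions. If $n=1$, then $X$ is the real line and both are clear. So let $n\ge2$.

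Take $x\in X$ and a compact set $A$ with $\mu(A)>0$. Let $Z$ be the compact set of midpoints of minimizing geodesics from $x$ to points of $A$. We claim that
$$\mu(Z)\ge2^{-n}\mu(A).\tag{4}$$
Each curvature condition supplies a Wasserstein geodesic from $\delta_x$ to $\mu|_A/\mu(A)$. Its midpoint $\nu$ is a probability measure concentrated on $Z$.

- The definition of $\mathrm{MCP}(0,n)$ [O] gives $\mu\ge2^{-n}\mu(A)\,\nu$. Evaluating on $Z$ gives (4).
- The definition of $\mathrm{CD}(0,n)$ [LV], applied to the convex function $s\mapsto-s^{1-1/n}$, gives $\int\sigma^{1-1/n}\ge\frac12\mu(A)^{1/n}$. Here $\sigma$ is the density of the absolutely continuous part of $\nu$. Hölder's inequality bounds the integral by $\mu(Z)^{1/n}$, which gives (4).

For $x\in M$, write $d\mu=J(\xi)\,d\xi$ in normal coordinates at $x$. For $A$ close to $x$ we have $Z=\frac12A$ in these coordinates. Thus (4) says $\int_AJ(\xi/2)\,d\xi\ge\int_AJ(\xi)\,d\xi$. Since $A$ is arbitrary,
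$$0\le J(\xi/2)-J(\xi)=\tfrac18\mathrm{Ric}_x(\xi,\xi)+O(|\xi|^3),$$
where we used $J(\xi)=1-\frac16\mathrm{Ric}_x(\xi,\xi)+O(|\xi|^3)$. Hence $\mathrm{Ric}_x\ge0$.

Next take $A=\overline B(o,1)$. Since $X$ is complete and noncompact, $L=d(o,x)$ can be arbitrarily large. Every point of $Z$ is at distance at least $(L-1)/2$ from $o$. By (4), the complement of every ball about $o$ has measure at least $2^{-n}\mu(A)$. Hence $\mu(X)=\infty$.

**Step 2: $\nabla du=0$ on $M$.** Let $0\le\eta\in\mathrm{Lip}_c(M)$. Multiplying (3) by $\eta^2$ and integrating by parts gives
$$\int\eta^2|\nabla du|^2\le2\int\eta\,|\nabla du|\,|du|\,|\nabla\eta| .$$
By Cauchy–Schwarz,
$$\|\eta\,\nabla du\|_2\le2\,\bigl\||du|\,\nabla\eta\bigr\|_2 .\tag{5}$$

Put $\rho=(1-d(o,\cdot)/R)^+$ and $K=\operatorname{supp}\rho$. Let $r(x)$ be the $n$-th largest barycentric coordinate of $x$. Then $r$ is locally Lipschitz and vanishes exactly on $X\setminus M$.

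In an $n$-simplex, $r\le t$ means that at least two barycentric coordinates are at most $t$. Since $K$ meets only finitely many simplices, $\mu(K\cap\{r\le t\})\le Ct^2$. Here and below $C$ may depend on $K$. Set
$$\chi_k=\min\bigl\{1,\ (2+k^{-1}\log r)^+\bigr\}.$$
This function is $0$ for $r\le e^{-2k}$ and $1$ for $r\ge e^{-k}$. Summing over the shells $e^{-j-1}<r\le e^{-j}$ gives
$$\int_K|\nabla\chi_k|^2\le\frac{C}{k^2}\sum_{j=k}^{2k-1}e^{2j+2}e^{-2j}=\frac{Ce^2}{k}.$$

Now (5), with $\eta=\rho\chi_k$, yields
$$\|\rho\chi_k\nabla du\|_2\le\frac2R\,\|du\|_2+2\,\|du\|_{L^\infty(K)}\,\|\nabla\chi_k\|_{L^2(K)} .$$
Let $k\to\infty$ and then $R\to\infty$. By Fatou's lemma, $\nabla du=0$ on $M$.

It follows that $|du|$ is constant on $M$. The energy is finite and the volume is infinite, so $du=0$. Thus $u$ is constant on $M$, and by continuity on $X$. $\square$

## References

[BH] M. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

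[EF] J. Eells and B. Fuglede, *Harmonic Maps between Riemannian Polyhedra*, Cambridge Tracts in Mathematics 142, 2001.

[ES] J. Eells and J. H. Sampson, Harmonic mappings of Riemannian manifolds, *Amer. J. Math.* 86 (1964), 109–160.

[FZ] B. Freidin and Y. Zhang, A Liouville-type theorem and Bochner formula for harmonic maps into metric spaces, arXiv:1805.04192.

[GT] D. Gilbarg and N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[H] I. Holopainen, Nonlinear potential theory and quasiregular mappings on Riemannian manifolds, *Ann. Acad. Sci. Fenn. Ser. A I Math. Dissertationes* 74 (1990).

[HLX] B. Hua, S. Liu and C. Xia, Liouville theorems for $f$-harmonic maps into Hadamard spaces, *Pacific J. Math.* 290 (2017); arXiv:1305.0485.

[HPV] I. Holopainen, S. Pigola and G. Veronelli, Global comparison principles for the $p$-Laplace operator on Riemannian manifolds, *Potential Anal.* 34 (2011), 371–384.

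[J] J. Jost, *Riemannian Geometry and Geometric Analysis*, 6th ed., Springer, 2011.

[KS] N. Korevaar and R. Schoen, Sobolev spaces and harmonic maps for metric space targets, *Comm. Anal. Geom.* 1 (1993), 561–659.

[LV] J. Lott and C. Villani, Ricci curvature for metric-measure spaces via optimal transport, *Ann. of Math.* 169 (2009), 903–991.

[O] S. Ohta, On the measure contraction property of metric measure spaces, *Comment. Math. Helv.* 82 (2007), 805–828.

[PRS] S. Pigola, M. Rigoli and A. G. Setti, Constancy of $p$-harmonic maps of finite $q$-energy into non-positively curved manifolds, *Math. Z.* 258 (2008), 347–362.

[S] Z. Sinaei, Riemannian polyhedra and Liouville-type theorems for harmonic maps, *Anal. Geom. Metr. Spaces* 2 (2014), 294–318; arXiv:1209.5889.

[SY] R. Schoen and S.-T. Yau, Harmonic maps and the topology of stable hypersurfaces and manifolds with non-negative Ricci curvature, *Comment. Math. Helv.* 51 (1976), 333–341.

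[VV] D. Valtorta and G. Veronelli, Stokes' theorem, volume growth and parabolicity, *Tohoku Math. J.* 63 (2011); arXiv:1005.2343.

[Y] S.-T. Yau, Some function-theoretic properties of complete Riemannian manifold and their applications to geometry, *Indiana Univ. Math. J.* 25 (1976), 659–670.
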